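# Lyapunov instabilities in high-dimensional lattices of classical spins at infinite temperature: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate analytically the instability of Hamiltonian lattices of classical spins at infinite temperature when the number $n$ of nearest neighbors is large. We prove that the amplification of a random perturbation converges, uniformly in the lattice size, to a deterministic function of time. This function grows exponentially for every coupling except the Ising one. The growth rate is $\Lambda\sqrt n$, where $\Lambda$ is fixed by a self-adjoint integral operator, obeys explicit bounds, and is the same for bipartite and nonbipartite lattices. Near the Ising limit, $\Lambda\simeq(\pi/108)^{1/6}(1-J_{\max}^2)^{1/3}$. In these results the limit $n\to\infty$ precedes the long-time limit. In the opposite order, we prove that all but a vanishing fraction of the Lyapunov exponents are at most $(\Lambda+o(1))\sqrt n$.

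## 1. Introduction

Statistical physics is commonly justified by the instability of microscopic motion. For smooth many-particle Hamiltonians without noise or disorder, however, the evidence for this instability is almost entirely numerical or approximate. Lattices of interacting classical spins are a well-studied example.

De Wijn, Hess and Fine [1,2] computed Lyapunov exponents for seven such lattices with $n\le6$ neighbors per site. The exponents became independent of the lattice size, and the largest one was nonzero for every sampled coupling except the Ising one. It was controlled mainly by $n$ and by the largest coupling constant $J_{\max}$, with an additional spread on nonbipartite lattices. Near the Ising limit it scaled as $\sqrt n\,(1-J_{\max})^{1/3}$. This law was explained by an order-of-magnitude estimate [1], and the size independence by an upper bound of order $n$ [2]. Later simulations followed the spreading of local perturbations [3,4]. We know of no proof that typical perturbations grow exponentially for any of these couplings, and of no calculation of the prefactor near the Ising limit.

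Several of our tools have a long history. For large $n$, local fields are described by a self-consistent Gaussian process [5–7], whose moments are sums over trees of double bonds [8]. Approximate theories of this kind predict exponential growth of multispin correlations in solids [9]. Growth rates were obtained from mean-field eigenvalue problems for random neural networks [10,11] and from ladder equations for the Sachdev–Ye–Kitaev model [12]. The power $1/3$ also occurs in stochastic treatments of nearly integrable systems [13,14].

In the present paper, we prove the counterparts of the above numerical findings for lattices with many neighbors. Measuring time in units of $n^{-1/2}$, we show that a random perturbation satisfies
$$\lim_{t\to\infty}\ \lim_{n\to\infty}\ \frac1t\ln\frac{|\delta\mathbf S(t)|}{|\delta\mathbf S(0)|}=\Lambda\ \ge\ \frac{|J_xJ_y|+|J_yJ_z|+|J_zJ_x|}{7},$$
where the inner limit holds in probability. We characterize $\Lambda$ exactly and obtain its asymptotics near the Ising limit, including the prefactor. The dynamics is deterministic, and no ergodicity or decay of correlations is assumed.

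## 2. General formulation

### 2.1. Spin model

We consider $N$ unit vectors $\mathbf S_i$ on a lattice in which every site has $n$ neighbors. Let $A$ be the adjacency matrix, $B=A/\sqrt n$, and $J=\mathrm{diag}(J_x,J_y,J_z)$ with $J_x^2+J_y^2+J_z^2=1$. We write $J_{\max}=\max_a|J_a|$, so that the Ising case is $J_{\max}=1$. The Hamiltonian and the equations of motion are
$$H=\tfrac12\sum_i\mathbf S_i\cdot\mathbf h_i,\qquad \dot{\mathbf S}_i=\mathbf S_i\times\mathbf h_i,\qquad \mathbf h_i=\sum_jB_{ij}J\mathbf S_j.\tag{1}$$
The factor $n^{-1/2}$ in $B$ only fixes the unit of time. Rates in the units of Refs. [1,2] are $\sqrt n$ times ours.

We take any sequence of lattices with $n\to\infty$ that has the following two properties.

- **(A1)** Two distinct sites have at most $\kappa$ common neighbors, and $\kappa/n\to0$.
- **(A2)** There is a constant $b$ such that $N^{-1}\mathrm{tr}\,e^{\theta B}\le e^{b\theta^2}$ for all real $\theta$.

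Examples are the Cartesian products of a growing number of the lattices of Ref. [2], each of arbitrary size. They include the hypercubic lattices and the nonbipartite powers of the triangular lattice. For these products $\kappa\le6$. An eigenvalue of $A$ chosen at random is a sum of independent bounded centered variables, so Hoeffding's lemma gives (A2) with $b=3$.

Infinite temperature is described by either of two invariant ensembles. In the canonical one, the spins are independent and uniformly distributed. The zero-energy ensemble of Refs. [1,2] has the additional weight $\delta(H)$. Lattice averages $\langle\cdot\rangle$ are canonical.

Perturbations obey
$$\delta\dot{\mathbf S}_i=\delta\mathbf S_i\times\mathbf h_i+\mathbf S_i\times\sum_jB_{ij}J\,\delta\mathbf S_j.\tag{2}$$
We denote the solution operator on the $2N$-dimensional tangent space by $U(t)$ and put
$$g(t)=\frac1{2N}\mathrm{tr}\,U(t)^TU(t).$$
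This is the mean of $|U(t)\xi|^2$ over uniformly distributed unit tangent vectors $\xi$.

### 2.2. Analytical considerations

A single spin in a given field $\mathbf h(t)$ moves by a rotation, $\mathbf S(t)=R(t)\mathbf S(0)$. The following statement is the mean-field theory of Refs. [5–7]. We include a proof of the precise form that we need.

**Proposition.** *There is a centered stationary Gaussian field $\mathbf h(t)$ with independent components such that*
$$\langle h_a(t)h_a(0)\rangle=J_a^2C_a(t),\qquad C_a(t)=\langle S_a(t)S_a(0)\rangle,\tag{3}$$
*where $\mathbf S(0)$ is uniform and independent of $\mathbf h$. Its law depends only on $J_x^2,J_y^2,J_z^2$. Choose in each lattice an arbitrary set $I$ of a fixed number of sites. In the canonical ensemble, the pairs $(\mathbf S_i(0),\mathbf h_i(\cdot))$, $i\in I$, converge in law to independent copies of $(\mathbf S(0),\mathbf h(\cdot))$, for the topology of uniform convergence on bounded time intervals.*

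*Proof. Step 1: derivatives at $t=0$.* A time derivative replaces one variable $\mathbf S_p$ by $n^{-1/2}\sum_j\mathbf S_p\times J\mathbf S_j$, where $j$ runs over the neighbors of $p$. The $k$th derivative $\mathbf h_i^{(k)}$ is therefore a sum over trees with $k+1$ edges, mapped into the lattice with adjacency preserved. Each tree has an anchor, which is mapped to $i$ and attached by one edge, called the stem. Each edge carries a factor $n^{-1/2}$, and each vertex other than the anchor carries one spin. The value of a tree is a vector linear in each of these spins. A subtree enters only through its own value, and linearly.

Let $D$ be a rotation by $\pi$ about a coordinate axis. It commutes with $J$, so applying it to all spins of a subtree multiplies the value of that subtree by $D$. Only the zero vector is invariant under all three such rotations. Hence the value of every subtree has mean zero.

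Consider the average of a product of components of the $\mathbf h_i^{(k)}$, $i\in I$, and of a polynomial $\Psi$ in the spins of $I$. Let the trees have $l$ edges in total, and group the maps by the pattern of coincidences among their images.

By the symmetry $\mathbf S_j\to-\mathbf S_j$, each site outside $I$ must be hit an even number of times. The number $d$ of sites hit outside $I$ is thus at most $l/2$. Order them so that each is joined in the image to an earlier site, with the sites of $I$ coming first. A pattern is realized by at most $n^d$ maps, and by at most $\kappa n^{d-1}$ maps if some site is joined to two earlier ones. The prefactor is $n^{-l/2}$. So a pattern survives only if $d=l/2$, no spin-carrying vertex is mapped to $I$, and the image is a forest with one site of $I$ in each component. Such a pattern is realized by $n^d(1+O(1/n))$ maps on every lattice.

Suppose that a bond of this forest is covered by just one edge. The vertices mapped beyond that bond then form exactly one subtree. Its spins occur nowhere else, so the average vanishes. Since $l$ edges cover $l/2$ bonds, every bond must be covered exactly twice.

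In particular, the stems are matched in pairs with a common anchor, and different pairs occupy disjoint branches. The average factorizes into $\langle\Psi\rangle$ and one factor for each pair. This is Wick's rule. In the limit, the derivatives of the fields are jointly Gaussian, independent between sites, and independent of the spins of $I$.

Paired stems end at the same neighbor, so the limiting covariances satisfy
$$\langle h_a^{(k)}h_b^{(k')}\rangle=\delta_{ab}J_a^2\langle S_a^{(k)}S_a^{(k')}\rangle.$$
The terms with $a\ne b$ vanish by the symmetries $D$. Since $\mathbf S^{(k)}$ is a polynomial in $\mathbf S$ and in derivatives of $\mathbf h$ of order below $k$, this is a recursion. It involves only the $J_a^2$.

*Step 2: growth of the derivatives.* Put $s_k^2=\langle|\mathbf S^{(k)}|^2\rangle$ in the limit, so that $\langle|\mathbf h^{(k)}|^2\rangle\le s_k^2$. A centered Gaussian vector satisfies $\langle|X|^{2m}\rangle\le m^m\langle|X|^2\rangle^m$. Iterate $\dot{\mathbf S}=\mathbf S\times\mathbf h$ as a formal power series and apply Hölder's inequality. For $y(t)=\sum_ks_kt^{k+1}/(k+1)!$, this shows that $y'$ is bounded, coefficient by coefficient, by
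$$F(y)=\sum_{m\ge0}\frac{m^{m/2}y^m}{m!}.$$
The function $F$ is entire. By induction on the coefficients, $y$ is majorized by the analytic solution of $Y'=F(Y)$, $Y(0)=0$. Thus $s_k\le C^{k+1}k!$.

*Step 3: finite times.* The lattice flow acts unitarily on $L^2$. Let $\mu_n$ be the spectral measure of $h_{ia}$. By Steps 1 and 2, its moments converge to those of a measure $\mu$ that has an exponential moment. Hence $\mu_n\to\mu$ weakly, and polynomials are dense in $L^2(\mu)$. For a real polynomial $P$,
$$\big\langle|h_{ia}(t)-P(\partial_t)h_{ia}(0)|^2\big\rangle=\int|e^{i\omega t}-P(i\omega)|^2d\mu_n\ \longrightarrow\ \int|e^{i\omega t}-P(i\omega)|^2d\mu ,$$
and the right-hand side can be made arbitrarily small. Step 1 now gives convergence of the finite-dimensional distributions to those of independent stationary Gaussian fields. The bound on $\langle|\dot{\mathbf h}_i|^2\rangle$ gives tightness by Kolmogorov's criterion. Finally, $\mu$ has the same moments as $J_a^2$ times the limiting spectral measure of $S_{ia}$, which proves (3). ∎

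### 2.3. Propagation of perturbations

For the process of the Proposition, define the moving frame $\mathbf r_a(t)=R(t)^T\mathbf e_a$ and the response matrix
$$\chi(t,s)\mathbf w=R(t)R(s)^T[\mathbf S(s)\times\mathbf w].$$
Then $\chi_{ab}(t,s)=\mathbf S(0)\cdot[\mathbf r_b(s)\times\mathbf r_a(t)]$ and $C_a(t-s)=\frac13\langle\mathbf r_a(t)\cdot\mathbf r_a(s)\rangle$. Averaging over $\mathbf S(0)$ gives
$$M_{ab}(t,s;t',s')\equiv\langle\chi_{ab}(t,s)\chi_{ab}(t',s')\rangle=\tfrac13\big\langle[\mathbf r_a(t)\times\mathbf r_b(s)]\cdot[\mathbf r_a(t')\times\mathbf r_b(s')]\big\rangle.\tag{4}$$
This function is invariant under a common shift of the four times.

Take independent copies $(\mathbf S_m,\mathbf h_m)$, $m=0,1,\dots$, and consider the one-way chain
$$\dot{\mathbf v}_m=\mathbf v_m\times\mathbf h_m+\mathbf S_m\times J\mathbf v_{m-1},\qquad\mathbf v_{-1}=0.\tag{5}$$
Initially, $\mathbf v_0$ is a uniformly random unit vector orthogonal to $\mathbf S_0$, and the other $\mathbf v_m$ vanish. Put
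$$g_m(t)=\langle|\mathbf v_m(t)|^2\rangle,\qquad G(t)=\sum_{m\ge0}g_m(t)\ge1 .$$
Section 3.1 shows that $G$ is the limit of $g$.

By the symmetries $D$, different components of $\mathbf v_m$ are uncorrelated. The correlations $Q^m_a(t,t')=\langle v_{ma}(t)v_{ma}(t')\rangle$ satisfy $Q_a^0=C_a(t-t')$ and
$$Q_a^{m+1}(t,t')=\sum_bJ_b^2\int_0^t\!ds\int_0^{t'}\!ds'\,M_{ab}(t,s;t',s')\,Q_b^m(s,s').\tag{6}$$
Since $\sum_aM_{ab}(t,s;t,s')=2C_b(s-s')$,
$$g_{m+1}(t)=2\sum_bJ_b^2\int_0^t\!\!\int_0^tC_b(s-s')\,Q_b^m(s,s')\,ds\,ds'.\tag{7}$$
Using $|C_b|\le1/3$ and the Cauchy–Schwarz inequality, we get by induction
$$\sqrt{g_m(t)}\le\frac{(\sqrt{2/3}\,J_{\max}t)^m}{m!}.\tag{8}$$
In the Ising case the recursion terminates, and $G(t)=1+2t^2/9$.

For $\lambda>0$, define an operator on real even functions $f\in L^2(\mathbb R;\mathbb R^3)$ by
$$(K_\lambda f)_a(u)=\sum_b|J_aJ_b|\int k_{ab}(u,u')f_b(u')\,du',\qquad k_{ab}(u,u')=\int e^{-\lambda(t-s+t'-s')}M_{ab}(t,s;t',s')\,ds.\tag{9}$$
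In the last integral, $t-t'=u$ and $s-s'=u'$ are fixed, and $s\le t$, $s'\le t'$. The kernel is continuous, and $|k_{ab}|\le e^{-\lambda|u-u'|}/(6\lambda)$. So $K_\lambda$ is bounded, and it also acts on finite measures. We write $(f,f')$ for the scalar product and use three properties of $K_\lambda$.

*Symmetry.* The fields $\mathbf h(t)$ and $-\mathbf h(-t)$ have the same law, and hence so do the frames $\mathbf r_a(t)$ and $\mathbf r_a(-t)$. Thus $M_{ab}(t,s;t',s')=M_{ba}(-s',-t';-s,-t)$. This gives $k_{ab}(u,u')=k_{ba}(u',u)$, so $K_\lambda$ is self-adjoint.

*Positivity.* Write $f\succeq0$ if all components of $f$ have nonnegative Fourier transforms. Suppose $f\succeq0$ is bounded and continuous. Its components are then covariances of independent stationary processes $\eta_b$, which we take independent of the spin. The function $(K_\lambda f)_a$ is the covariance of
$$\sum_b|J_aJ_b|^{1/2}\int_{-\infty}^te^{-\lambda(t-s)}\chi_{ab}(t,s)\eta_b(s)\,ds.$$
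Hence $K_\lambda$ preserves the order $\succeq$. By mollification, this extends to $L^2$ and to finite measures. Note also that $(f,f')\ge0$ whenever $f,f'\succeq0$.

*Relation to $G$.* Let $\varphi_a(u)=|J_a|e^{-\lambda|u|}C_a(u)$, and put
$$q_a^m(u)=|J_a|\int e^{-\lambda(2t+u)}Q_a^m(t+u,t)\,dt,$$
with $Q^m_a=0$ at negative times. Then $q^0=\varphi/(2\lambda)$, and (6) becomes $q^{m+1}=K_\lambda q^m$. Integrating (7), we obtain
$$\int_0^\infty e^{-2\lambda t}g_{m+1}(t)\,dt=\frac{(\varphi,q^m)}{\lambda}=\frac{(\varphi,K_\lambda^m\varphi)}{2\lambda^2}.\tag{10}$$
Moreover,
$$\|K_\lambda\|=\limsup_{m\to\infty}\,(\varphi,K_\lambda^m\varphi)^{1/m}.\tag{11}$$
To see this, discard the components with $J_a=0$, which $K_\lambda$ annihilates. The Fourier transform of each remaining $\varphi_a$ is the convolution of a positive measure with a Lorentzian, so it is continuous and strictly positive. Any $f$ with a bounded, compactly supported Fourier transform can therefore be written as $f_+-f_-$ with $0\preceq f_\pm\preceq c\varphi$. It follows that $|(f,K_\lambda^mf)|\le4c^2(\varphi,K_\lambda^m\varphi)$. Such $f$ are dense, and the spectral theorem gives (11).

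## 3. Results and discussion

### 3.1. Amplification of perturbations: finite size effects

**Theorem 1.** *Fix $t$, and let $\xi$ be a uniformly random unit tangent vector. In the canonical ensemble, both $g(t)$ and $|U(t)\xi|^2$ converge in mean square to $G(t)$ as $n\to\infty$. For non-Ising couplings, the same holds in the zero-energy ensemble.*

Since the sequence of lattices is arbitrary, the convergence is uniform in the lattice size.

*Proof. Step 1: expansion in walks.* Iterating (2) gives $U=\sum_mU_m$. The blocks of $U_m$ are sums over lattice walks $i_0,\dots,i_m$ of
$$n^{-m/2}\int_{0<s_1<\dots<s_m<t}\chi_{i_m}(t,s_m)J\cdots\chi_{i_1}(s_2,s_1)J\,R_{i_0}(s_1)\,\Pi_{i_0}\,d^ms .$$
Here $R_i$ and $\chi_i$ are built from the actual field $\mathbf h_i$, and $\Pi_i=1-\mathbf S_i(0)\mathbf S_i(0)^T$.

Assumption (A2) with $\theta^2=m/b$ gives $\mathrm{tr}\,B^{2m}\le N(4ebm)^m$. The matrices $R_i,\chi_i,\Pi_i$ have norm at most one. Hölder's inequality for Schatten norms therefore yields, on every trajectory,
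$$\|U_m\|_p\le N^{1/p}\,\frac{t^m}{m!}\,(2ebpm)^{m/2},\qquad p=2,4,\quad m\ge1.\tag{12}$$
This is summable in $m$. Consequently $g$ is uniformly bounded, and it suffices to treat each term $(2N)^{-1}\mathrm{tr}\,U_m^TU_{m'}$ separately. Also, the variance of $|U\xi|^2$ over $\xi$ is at most $2\|U\|_4^4/(2N)^2=O(1/N)$, so only $g$ needs to be considered.

*Step 2: the mean.* The term $m=m'=0$ equals one. Any other term is a sum over pairs of walks with common ends, that is, over closed walks of length $l=m+m'$. There are $\mathrm{tr}A^l=O(Nn^{l/2})$ of them, and the prefactor is $n^{-l/2}/(2N)$. Each summand is a bounded continuous function of the initial spins and the fields at the visited sites. By the Proposition, we may evaluate its mean with independent copies at distinct sites.

Reversing $\mathbf S_j(0)$ at fixed $\mathbf h_j$ changes the sign of $\chi_j$ and leaves $R_j,\Pi_j$ unchanged. So each site must occur an even number of times in the list $i_1,\dots,i_m,i'_1,\dots,i'_{m'}$. The closed walk therefore visits at most $l/2+1$ sites. Walks that visit fewer sites, or whose image contains a cycle, number $o(Nn^{l/2})$ by (A1).

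The remaining walks run over a tree with $l/2$ bonds. They cross each bond twice, and so visit each site as often as its degree. They visit $i_0$ and the common end $i_m$ once, and every other site twice. The tree is thus a path, $m=m'$, and the two walks coincide. There are $Nn^m(1+o(1))$ such paths, and comparison with (5) shows that together they contribute $g_m(t)$.

*Step 3: the variance.* For two disjoint closed walks, the covariance of the summands tends to zero uniformly, by the Proposition. The number of intersecting pairs is at most
$$l^2\sum_j[(A^l)_{jj}]^2\le l^2\,\mathrm{tr}A^{2l}=O(Nn^l).$$
This is negligible compared with $N^2n^l$, which proves the canonical statement.

*Step 4: the zero-energy shell.* We have $\|B\|=\sqrt n$ and $|\mathbf h_i|\le\sqrt n$. The matrix of the linear system (2) has norm at most $2\sqrt n$. As a function of the configuration, it is Lipschitz in the Hilbert–Schmidt norm with constant $O(\sqrt n)$. By Gronwall's inequality, $\sqrt g$ is a Lipschitz function of the initial configuration with constant $e^{c\sqrt n}/\sqrt N$, where $c$ depends on $t$. Assumption (A2) with $\theta=\sqrt n/(2b)$ gives $N\ge e^{n/(4b)}$. So this constant is at most $N^{-1/3}$ for large $n$.

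On a product of unit two-spheres, a function with Lipschitz constant $L$ deviates from its mean by more than $\delta$ with probability at most $2e^{-\delta^2/(2L^2)}$ [15]. Let $E$ be the set of $(\mathbf S_2,\dots,\mathbf S_N)$ for which $|\sqrt g-\sqrt G|>\delta$ for some value of $\mathbf S_1$. Changing one spin changes $\sqrt g$ by at most $2N^{-1/3}$. Hence the canonical probability $\mathbb P(E)$ is at most $2e^{-c'N^{2/3}}$ for large $n$.

Given the other spins, $\mathbf S_1\cdot\mathbf h_1$ is uniform on $[-|\mathbf h_1|,|\mathbf h_1|]$. The zero-energy probability of $E$ is therefore at most
$$\frac1{2\rho}\big\langle\mathbf 1_E\,|\mathbf h_1|^{-1}\big\rangle\le\frac1{2\rho}\big\langle|\mathbf h_1|^{-3/2}\big\rangle^{2/3}\,\mathbb P(E)^{1/3},\tag{13}$$
where $\rho$ is the probability density of $H$ at zero.

Two components of a sum of three or more independent uniform unit vectors have a uniformly bounded joint density. When two couplings are nonzero, this gives $\langle|\mathbf h_1|^{-3/2}\rangle=O(n)$.

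To bound $\rho$, note that $\Delta H=-4H$ on the product of spheres. The divergence theorem on $\{H>0\}$ gives
$$\langle|\nabla H|^2\delta(H)\rangle=2\langle|H|\rangle\ge\frac{2\langle H^2\rangle}{\max|H|}.$$
Here $\langle H^2\rangle=N/18$, $|H|\le N\sqrt n/2$ and $|\nabla H|^2\le nN$. Hence $\rho\ge2/(9n^{3/2}N)$, and (13) tends to zero. Since $g$ is bounded, the theorem follows. ∎

The amplification is not produced by a few rare regions. By (12) with $p=4$ and the Cauchy–Schwarz inequality, a nonvanishing fraction of the $2N$ singular values of $U(t)$ exceeds $\frac12\sqrt{G(t)}$ at each fixed $t$, with probability tending to one.

### 3.2. Growth exponent: existence and positivity

Put $P=|J_xJ_y|+|J_yJ_z|+|J_zJ_x|$. This number is at most one, and it vanishes only in the Ising case.

**Theorem 2.** *For every non-Ising coupling, the equation $\|K_\lambda\|=1$ has a unique solution $\lambda=\Lambda$, and*
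$$\frac P7<\Lambda\le\sqrt{\tfrac23}\,J_{\max}.\tag{14}$$
*For all $t\ge0$ and all $\lambda>\Lambda$,*
$$\frac{e^{\Lambda t}}{(1+\sqrt2/\Lambda)(2+\sqrt{1+6t})}\le\sqrt{G(t)}\le C_\lambda e^{\lambda t}.\tag{15}$$
*In particular, $(2t)^{-1}\ln G(t)\to\Lambda$.*

In the Ising case $G$ grows quadratically, and we set $\Lambda=0$.

*Proof. Step 1: a trial function.* Let all three components of $f$ be the indicator function of $[-1,1]$, so that $(f,f)=6$. Write $X_{ab}=\mathbf r_a(t)\times\mathbf r_b(s)$ and $X'_{ab}=\mathbf r_a(t')\times\mathbf r_b(s')$. By (4),
$$M_{ab}=\tfrac16\big\langle|X_{ab}|^2+|X'_{ab}|^2-|X_{ab}-X'_{ab}|^2\big\rangle.$$

The numbers $O_{ab}=\mathbf r_a(t)\cdot\mathbf r_b(s)$ form an orthogonal matrix, and $|X_{ab}|^2=1-O_{ab}^2$. Using $|J_aJ_b|\le(J_a^2+J_b^2)/2$, we find for every realization of the field
$$\sum_{a,b}|J_aJ_b|\,|X_{ab}|^2\ge\Big(\sum_a|J_a|\Big)^2-\sum_aJ_a^2=2P.$$
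The same holds for $X'$. This inequality replaces any assumption about the decay of correlations.

Next, $\sigma_a^2\equiv\langle|\dot{\mathbf r}_a|^2\rangle=\langle|\mathbf h\times\mathbf e_a|^2\rangle=(1-J_a^2)/3$, and
$$\langle|X_{ab}-X'_{ab}|^2\rangle\le(\sigma_a|u|+\sigma_b|u'|)^2.$$
The mean of the right-hand side over $u,u'\in[-1,1]$ is at most $\frac7{12}(\sigma_a^2+\sigma_b^2)$. Summing with the weights $|J_aJ_b|$ gives
$$\frac7{18}\sum_c|J_c|\,\sum_{a<b}|J_aJ_b|\,(|J_a|+|J_b|)\le\frac{7\sqrt6}{18}P\le P.$$

The exponential weight in (9) integrates to $e^{-\lambda|u-u'|}/(2\lambda)$. The mean of $e^{-\lambda|u-u'|}$ lies between $1-2\lambda/3$ and $1$. Therefore
$$\|K_\lambda\|\ge\frac{(f,K_\lambda f)}{(f,f)}\ge\frac16\cdot\frac4{2\lambda}\cdot\frac{4P(1-2\lambda/3)-P}{6}=\frac P{6\lambda}\Big(1-\frac{8\lambda}9\Big).$$
At $\lambda=P/7$, the right-hand side is at least $55/54>1$.

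*Step 2: the root.* By (10), (11) and Hölder's inequality, $\ln\|K_\lambda\|$ is convex and nonincreasing in $\lambda$. By (8), $\|K_\lambda\|\le2J_{\max}^2/(3\lambda^2)$. Together with Step 1, this shows that $\|K_\lambda\|$ is continuous and strictly decreasing, and that it equals one at a unique point $\Lambda$ obeying (14).

Summing (10) over $m$, we see that $\int_0^\infty e^{-2\lambda t}G\,dt$ is finite for $\lambda>\Lambda$ and infinite for $\lambda<\Lambda$. Equation (5) implies $|\dot G|\le2G$, so $G(t)\le e^2\int_t^{t+1}G$. The upper bound in (15) follows.

*Step 3: a lower bound at every time.* Put $Z(t)=\sum_m\sqrt{g_m(t)}$. By (8), $\sqrt{g_m}\le2^{-m}$ for $m\ge2et$. The Cauchy–Schwarz inequality for the other terms gives
$$Z(t)\le(2+\sqrt{1+6t})\sqrt{G(t)}.\tag{16}$$

Restart the chain at time $t$ from the single vector $\mathbf v_m(t)$. This vector rotates with constant length and acts as a source on site $m+1$. The propagator from site $m+1$ depends only on the sites beyond $m$, so it is independent of $\mathbf v_m(t)$. By stationarity, its mean squared Hilbert–Schmidt norm over a time $s$ is $2G(s)$. The triangle inequality over the source times and over $m$ yields
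$$\sqrt{G(t+s)}\le Z(t)\Big(1+\sqrt2\int_0^s\sqrt{G(s')}\,ds'\Big).$$

Suppose that $Z(t)(1+\sqrt2/\lambda)\le e^{\lambda t}$ for some $t,\lambda>0$. Induction over intervals of length $t$ then gives $\sqrt{G(s)}\le e^{\lambda s}\sup_{[0,t]}\sqrt G$ for all $s$. By Step 2, this forces $\lambda\ge\Lambda$. Hence $Z(t)>e^{\lambda t}/(1+\sqrt2/\lambda)$ for all $0<\lambda<\Lambda$. Letting $\lambda\to\Lambda$ and using (16) completes the proof. ∎

### 3.3. Growth exponent: dependence on the Hamiltonian anisotropy

The function $G$, and hence $\Lambda$, depends on neither the lattice nor the signs of the couplings. On bipartite lattices, the independence of the signs is an exact symmetry [2]. On nonbipartite lattices it is not, and Ref. [2] found different exponents for $J_x=J_y=J_z$ and for $J_x=J_y=-J_z$. Theorems 1 and 2 show that this difference disappears for large $n$. In both cases $1/7<\Lambda\le\sqrt2/3$.

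We now turn to the vicinity of the Ising limit. Let $|J_z|=J_{\max}$ and $\varepsilon^2=J_x^2+J_y^2=1-J_{\max}^2$.

**Theorem 3.** *As $\varepsilon\to0$, uniformly in the ratio $J_x:J_y$,*
$$\Lambda=\Big(\frac\pi{108}\Big)^{1/6}\varepsilon^{2/3}\,\big[1+O(\varepsilon^{1/3})\big].\tag{17}$$

*Proof.* We take $\varepsilon^{2/3}/4\le\lambda\le\varepsilon^{2/3}$, so that $\varepsilon$ is of order $\lambda^{3/2}$, and approximate $K_\lambda$ by an operator of rank two. Put
$$\gamma(u)=\tfrac13e^{-u^2/6},\qquad\psi(u)=e^{-\lambda|u|},\qquad\Gamma=\varepsilon^2\int\gamma^2du=\frac{\sqrt{3\pi}}9\,\varepsilon^2.$$
For random variables, $O(\cdot)$ refers to each fixed $L^p$ norm with $p<\infty$.

*Step 1: the moving frame.* Let $\mathbf r^0_a$ be the frame generated by the field $h_z\mathbf e_z$ alone. It rotates about $\mathbf e_z$ by the angle $\theta(t)=\int_0^th_z$. Put $\mathbf y=h_x\mathbf r_x^0+h_y\mathbf r_y^0$ and $\mathbf Y=\int_0^t\mathbf y$, and let $[\mathbf y]$ be the matrix of $\mathbf w\mapsto\mathbf y\times\mathbf w$.

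Then $\mathbf r_a=W\mathbf r_a^0$, where $\dot W=W[\mathbf y]$ and $W(0)=1$. Integration by parts gives $W-1-[\mathbf Y]=(W-1)[\mathbf Y]-\int_0^tW[\mathbf y][\mathbf Y]\,ds$. Hence
$$|\mathbf r_a-\mathbf r_a^0-\mathbf Y\times\mathbf r_a^0|\le\int_0^t|\mathbf y(s)|\,\big(|\mathbf Y(t)|+|\mathbf Y(s)|\big)\,ds.\tag{18}$$
Given $h_z$, the processes $\mathbf y$ and $\mathbf Y$ are centered and Gaussian. Terms linear in $\mathbf Y$ therefore average to zero.

Since $\mathbf y=O(\varepsilon)$, the right-hand side of (18) is $O(\varepsilon^2t^2)$. This gives
$$C_z(u)=\tfrac13+O(\varepsilon^2u^2),\qquad C_{x,y}(u)=\tfrac13\langle\cos\theta(u)\rangle+O(\varepsilon^2u^2).$$
By (3), the Gaussian angle $\theta(u)$ has variance $u^2/3+O(\varepsilon^2u^2+\varepsilon^2u^4)$. When $\varepsilon|u|$ is below a small constant, this variance is at least $u^2/6$, so $\langle\cos\theta\rangle-3\gamma=O(\varepsilon^2)$. For larger $|u|$ we use the trivial bound. Altogether,
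$$\langle\cos\theta(u)\rangle=3\gamma(u)+O(\varepsilon^2+\varepsilon^4u^4),\qquad C_{x,y}(u)=\gamma(u)+O(\varepsilon^2+\varepsilon^2u^2).\tag{19}$$

We can now improve the estimate of $\mathbf Y$. By (19), its conditional variance on $[0,T]$ is at most $C\varepsilon^2(T+\varepsilon^2T^4)$. With $w=1+\lambda T$, this means that $\mathbf Y=O(\lambda w^2)$. The right-hand side of (18) is then $O(\lambda^{3/2}w^3)$.

*Step 2: the kernel.* Shift the four times in (4) into $[0,T]$, where $T=|u'|+(t-s)+(t'-s')$. For $a\in\{x,y\}$, expanding (4) around the frame $\mathbf r^0$ gives
$$M_{az}=\gamma(u)+O(\lambda^{3/2}w^6),\qquad M_{za}=\gamma(u')+O(\lambda^{3/2}w^6).$$
For the remaining entry, $\mathbf r_z(t)\times\mathbf r_z(s)=\mathbf Y(s)-\mathbf Y(t)+O(\lambda^{3/2}w^6)$. By (19),
$$\langle\mathbf y(u)\cdot\mathbf y(0)\rangle=\sum_{a=x,y}J_a^2C_a(u)\langle\cos\theta(u)\rangle=\varepsilon^2\big[3\gamma(u)^2+O(\lambda w^2\gamma(u)+\lambda^2w^4)\big].$$
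Integrating over $[s,t]\times[s',t']$, we obtain
$$M_{zz}=\Gamma\,\big|[s,t]\cap[s',t']\big|+O(\lambda^{5/2}w^{12}),$$
where $|\cdot|$ denotes length.

Insert these expressions into (9). The leading term of $M_{zz}$ gives exactly
$$k^0_{zz}=\frac{\Gamma\,\psi(u)\psi(u')}{4\lambda^2},$$
as one sees by writing the length of the intersection as an integral over its points. The other two leading terms give $\gamma(u)\psi(u-u')/(2\lambda)$ and $\gamma(u')\psi(u-u')/(2\lambda)$. For $a,b\in\{x,y\}$, we replace these and the transverse entries by
$$k^0_{az}=\frac{\gamma(u)\psi(u')}{2\lambda},\qquad k^0_{za}=\frac{\psi(u)\gamma(u')}{2\lambda},\qquad k^0_{ab}=0.$$
The first two replacements change the $L^1$ norm in $u$ by $O(1)$ and $O(\lambda^{-1})$, respectively.

Integrating $k$ over $u$ amounts to integrating over $t-s$ and $t'-s'$ independently. An error $O(\lambda^\nu w^{12})$ in $M$ thus contributes $O(\lambda^{\nu-2}(1+\lambda|u'|)^{12})$ to that norm. Apart from the factor $C(1+\lambda|u'|)^{12}$, the integrals $\int|k-k^0|\,du$ are therefore bounded as follows:
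$$zz:\ \lambda^{1/2},\qquad az:\ \lambda^{-1/2},\qquad za:\ \lambda^{-1},\qquad ab:\ \lambda^{-2}.$$

Let $K^0$ be the operator (9) with kernel $k^0$ and with $|J_z|$ replaced by one. Introduce the norm $\|f\|_*=\lambda\|f_z\|_1+\sqrt\lambda\,(\|f_x\|_1+\|f_y\|_1)$. Since $|J_x|,|J_y|=O(\lambda^{3/2})$ and $|J_z|=1+O(\lambda^3)$, the four bounds combine into
$$\|(K_\lambda-K^0)f\|_*\le C\sqrt\lambda\,\big\|(1+\lambda|u|)^{12}f\big\|_*.\tag{20}$$
This also holds for measures $f$.

*Step 3: the norm.* Let $\alpha=\Gamma/(4\lambda^3)$, and let $\beta$ be the positive root of $\beta^2=\alpha\beta+\alpha$. Both are bounded above and away from zero. Define
$$p=\Big(\frac{|J_x|\gamma}{2\lambda^2\beta},\ \frac{|J_y|\gamma}{2\lambda^2\beta},\ \psi\Big),\qquad d=\big(\lambda^{-1/2},\lambda^{-1/2},\lambda^{-1}\big)\,\delta(u).$$
Then $p,d\succeq0$, and the weighted norm in (20) is $O(1)$ for both. Using $\int\psi^2=1/\lambda$, direct substitution gives $K^0p=\beta p$ and $K^0d\preceq Cp$.

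For the lower bound, note that $(p,p)\ge1/\lambda$ and $|(p,f)|\le C\|f\|_*/\lambda$. With (20), the Rayleigh quotient of $p$ gives $\|K_\lambda\|\ge\beta-C\sqrt\lambda$.

For the upper bound, note that every even integrable $f$ satisfies $f\preceq\|f\|_*d$. So (20) implies
$$K_\lambda p\preceq\beta p+C\sqrt\lambda\,d,\qquad K_\lambda d\preceq Cp+C\sqrt\lambda\,d.$$
Set $q=p+c\sqrt\lambda\,d$ with a sufficiently large constant $c$. Then $K_\lambda q\preceq(\beta+C'\sqrt\lambda)q$. Since $\varphi$ is integrable, it is dominated by a multiple of $q$. Positivity and (11) now give $\|K_\lambda\|\le\beta+C'\sqrt\lambda$.

Thus $\|K_\lambda\|=\beta+O(\varepsilon^{1/3})$. The function $\beta(\alpha)$ has a positive derivative and equals one at $\alpha=1/2$, which lies inside our range. Hence $\Lambda^3=\frac12\Gamma\,[1+O(\varepsilon^{1/3})]$. Since $\Gamma/2=(\pi/108)^{1/2}\varepsilon^2$, this is (17). ∎

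In the units of Refs. [1,2], the growth rate near the Ising limit is
$$\Lambda\sqrt n\simeq\Big(\frac\pi{27}\Big)^{1/6}\sqrt n\,(1-J_{\max})^{1/3}\approx0.699\,\sqrt n\,(1-J_{\max})^{1/3}.$$
This has the form found in Ref. [1]. The ratio of the two smaller couplings drops out of the leading term, in agreement with the dominant role of $J_{\max}$ observed there.

Away from the Ising limit, we can use (14) and $P\ge J_{\max}\varepsilon$. Together with (17), they show that $\Lambda/(1-J_{\max}^2)^{1/3}$ lies between two positive absolute constants for all non-Ising couplings.

### 3.4. Lyapunov spectra

The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ of a given lattice are defined by taking $t\to\infty$ first. They exist for almost every initial condition [16]. In this order of limits we obtain an upper bound.

**Theorem 4.** *Fix $0<\zeta<1$ and $\delta>0$. In the ensembles covered by Theorem 1, the probability that $\lambda_{\lceil\zeta N\rceil}>\Lambda+\delta$ tends to zero as $n\to\infty$.*

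*Proof.* Put $k=\lceil\zeta N\rceil$ and fix $t>0$. The sum $\lambda_1+\dots+\lambda_k$ is the growth rate of the product of the $k$ largest singular values of $U$. This product is submultiplicative along the trajectory. Over an interval of length $t$, it is at most $(2Ng(t)/k)^{k/2}$, by the inequality between geometric and arithmetic means.

Let $\bar g$ be the average of $g(t)$ over successive such intervals. Concavity of the logarithm gives
$$\lambda_k\le\frac1{2t}\ln\frac{2\bar g}{\zeta}.$$
By Birkhoff's theorem, $\bar g$ is a conditional expectation of $g(t)$. Theorem 1 therefore gives $\bar g\to G(t)$ in mean square. It remains to choose $t$ so large that $(2t)^{-1}\ln(2G(t)/\zeta)<\Lambda+\delta$. ∎

In the units of Ref. [2], the upper estimate given there is of order $nJ_{\max}$. For all but a vanishing fraction of the spectrum, Theorem 4 lowers it to $(\Lambda+o(1))\sqrt n$.

## 4. Summary and conclusions

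We have analyzed the instability of classical spin lattices with many neighbors at infinite temperature, both in the canonical ensemble and on the zero-energy shell. We have proved that:

1. the amplification of a random perturbation has a deterministic limit, independent of the size and geometry of the lattice;
2. this limit grows exponentially if and only if the coupling is not of the Ising type, at a rate $\Lambda$ determined by $\|K_\Lambda\|=1$ and bounded by (14);
3. $\Lambda$ is insensitive to the signs of the couplings, even on nonbipartite lattices, and obeys the law (17) near the Ising limit;
4. $\Lambda$ asymptotically bounds all but a vanishing fraction of the Lyapunov spectrum from above.

Our lower bounds take $n\to\infty$ before $t\to\infty$. We have not shown that these limits commute. In particular, the positivity of $\lambda_1$ for a fixed finite lattice, such as those with $n\le6$ simulated in Refs. [1,2], remains unproved.
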